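# Holomorphic functions of slow growth on covering spaces and Dirichlet's principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a covering space of a compact Kähler manifold, and let $X\subset Y$ lie over a smooth complete intersection of positive dimension cut out by sections of a line bundle $L$. Lárusson proved that restriction from $Y$ to $X$ is an isomorphism between the spaces of holomorphic functions that are square-integrable against $e^{-\phi}$, provided $d\phi$ is bounded and the curvature of $L$ uniformly exceeds $i\partial\bar\partial\phi$. We give a short proof that does not use $L^2$ cohomology. The extension is found by minimizing a weighted Dirichlet integral. A single product rule shows both that the minimizer exists and that it is holomorphic.

## Introduction

An infinite covering space $Y$ of a projective manifold $M$ may have many holomorphic functions or none but the constants, and there are few general tools for telling the cases apart. Work on this question has long been guided by the Shafarevich conjecture on holomorphic convexity, to which a counterexample has recently been announced [Ope]. For functions of slow exponential growth, a theorem of Lárusson reduces the question to dimension one. If $X\subset Y$ lies over a sufficiently ample complete intersection curve in $M$, then $X$ and $Y$ have the same functions of slow growth.

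The existence of extensions is [Lár1, Thm. 3.1], and uniqueness was added in [Lár2, Thm. 1.2]. Brudnyi gave a detailed account of the method in [Bru1, Sec. 2] and applied the theorem to bounded functions in [Bru2]. Every proof known to us rests on the vanishing of the $L^2$ cohomology of a negative line bundle on a complete Kähler manifold [Lár1, Cor. 2.4]. The standard route to such a result passes through the Kähler identities, the Bochner–Kodaira–Nakano formula, a density theorem for the graph norm of $\bar\partial$ and its adjoint, and a duality argument [Dem, Ch. VII–VIII]. We use none of these. Apart from Stokes' theorem and elementary Hilbert space theory, our one analytic tool is Weyl's lemma for a scalar equation.

In Section 1, we state the theorem for a hypersurface $X=\{s=0\}$ and construct smooth extensions. All the local estimates, for restriction, extension and division by $s$, are read off from the orthogonality of monomials on a polydisc.

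In Section 2, we prove the theorem by minimizing
$$\int_Y |\bar\partial F|^2\,|s|^{-2}e^{-\phi}$$
over extensions $F$ of a given function on $X$. The product rule, applied to sections, gives a Poincaré inequality, which yields both injectivity and the existence of a minimizer. The same rule, applied to $\bar\partial F/s$, shows that the minimizer is holomorphic. In Section 3, we pass to higher codimension and to the projective case.

The ideas have the following sources. The plan of patching local extensions and correcting the result by a multiple of $s$ is Lárusson's. The computation in Lemma 2.2 is an instance of Siu's $\partial\bar\partial$-Bochner method [Siu1], [Siu2], which Berndtsson has used to derive Hörmander's estimates [Ber]. Finding a holomorphic extension by first finding a harmonic one goes back, for boundary values of maps, to Siu [Siu1] and Wood [Woo]. Solving only the trace of an overdetermined system is a device of Lelong; see [MSY] and [Che, Sec. 3]. Our argument is thus still of Bochner type, and in effect it proves the small part of the vanishing theorem that is needed. What we contribute is the reduction of the whole proof to one scalar variational problem and one identity.

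## 1. Smooth extensions

The following data are fixed in this section and the next.

1. A compact Kähler manifold $(M,\omega)$ of pure dimension $n\geq1$ and a covering map $\pi:Y\to M$. Neither space need be connected.
2. A smooth real function $\phi$ on $Y$ with bounded differential.
3. A holomorphic line bundle $L$ on $M$ with a hermitian metric $h$. Its curvature is $\Theta=-i\partial\bar\partial\log h(\xi,\xi)$, where $\xi$ is any local holomorphic frame.
4. A holomorphic section $s$ of $L$ that vanishes transversely along its zero set $C$. We put $X=\pi^{-1}(C)$.

Objects on $M$ keep their names when lifted to $Y$. For a complex submanifold $Z$ of an open subset of $Y$, let $\mathcal O_\phi(Z)$ be the Hilbert space of holomorphic functions $f$ on $Z$ with
$$\int_Z|f|^2e^{-\phi}\,\omega^{\dim Z}<\infty.$$
When $\dim Z=0$, the integral is a sum. A function, section or form on an open subset of $Y$ is called *square-integrable* if it is so for the measure $e^{-\phi}\omega^n$, with pointwise norms given by $\omega$ and $h$.

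**1.1. Theorem** [Lár2, Thm. 1.2]. *Restriction defines a bounded operator $\rho:\mathcal O_\phi(Y)\to\mathcal O_\phi(X)$. Assume that*
$$\Theta-i\partial\bar\partial\phi\geq\varepsilon\omega\qquad\text{for some }\varepsilon>0. \tag{1}$$
*Then $\rho$ is injective, and it is an isomorphism when $n\geq2$.*

We begin with the local facts, which do not involve (1). By a *box* we mean a coordinate polydisc $U\subset M$, centred at the origin and relatively compact in a larger one on which $L$ has a holomorphic frame $\xi$ with $s=z_n\xi$ or $s=\xi$. Every point of $M$ lies in arbitrarily small boxes. The preimage $\tilde U=\pi^{-1}(U)$ is a disjoint union of copies of $U$, called sheets.

**1.2. Lemma.** *For every box $U$, the restriction map $\mathcal O_\phi(\tilde U)\to\mathcal O_\phi(\tilde U\cap X)$ is bounded and surjective. If $g$ is in its kernel, then $g/s$ is a square-integrable holomorphic section of the dual bundle $L^\vee$ on $\tilde U$.*

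*Proof.* This is trivial if $s=\xi$, so let $s=z_n\xi$. Since $d\phi$ is bounded, the oscillation of $\phi$ on a sheet has a bound independent of the sheet. Up to uniformly bounded factors, we may therefore treat $e^{-\phi}$ as constant on each sheet, $\omega$ as euclidean, and $\xi$ as a unit vector.

Write a holomorphic function on a sheet as $g=g_0+z_ng_1$, with $g_0$ independent of $z_n$. Let $r$ be the radius of $U$ in the last variable. The monomials are orthogonal for Lebesgue measure, and for $j\geq0$,
$$\int_{|z|<r}|z|^{2j+2}=\frac{j+1}{j+2}\,r^2\int_{|z|<r}|z|^{2j}.$$
Hence
$$\int_U|g_0|^2+\frac{r^2}2\int_U|g_1|^2\leq\int_U|g|^2 .$$
The first integral is a fixed multiple of the integral of $|g|^2$ over $U\cap C$. Multiplying by the weights and summing over the sheets, we get boundedness from the first term and the assertion on $g/s$ from the second. Surjectivity follows by extending functions independently of $z_n$. ∎

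Cover $M$ by finitely many boxes $U_j$. The lemma shows that $\rho$ is bounded and that $F/s$ is square-integrable on $Y$ whenever $F\in\ker\rho$. Fix a smooth partition of unity $(\lambda_j)$ on $M$, with $\lambda_j$ compactly supported in $U_j$.

**1.3. Lemma.** *Every $f\in\mathcal O_\phi(X)$ has a smooth square-integrable extension $G$ to $Y$ such that $\bar\partial G=s\eta$, where $\eta$ is a smooth, square-integrable, $\bar\partial$-closed $(0,1)$-form with values in $L^\vee$.*

*Proof.* Extend $f|\tilde U_j\cap X$ to $f_j\in\mathcal O_\phi(\tilde U_j)$ and set $G=\sum\lambda_jf_j$. Each point of $M$ lies in a box $U$ so small that, for every $j$, either $U\subset U_j$ or $\lambda_j=0$ on $U$. Choose $k$ with $U\subset U_k$. Since $\sum\bar\partial\lambda_j=0$, on $\tilde U$ we have
$$\eta=\frac{\bar\partial G}{s}=\sum_{j:\,U\subset U_j}\frac{f_j-f_k}{s}\,\bar\partial\lambda_j .$$
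By Lemma 1.2, this form is smooth and square-integrable on $\tilde U$, and it is visibly $\bar\partial$-closed. Finitely many such boxes $U$ cover $M$. ∎

The functions $\lambda_j$ also provide cut-offs. Their lifts to the individual sheets form a locally finite partition of unity on $Y$. Enumerate it, and let $\chi_\nu$ be the partial sums. These have compact support, take values in $[0,1]$, and equal $1$ on any given compact set when $\nu$ is large. Near each point, $\chi_\nu$ is the sum of some of the finitely many $\lambda_j$. Thus $d\chi_\nu$ and $\partial\bar\partial\chi_\nu$ are bounded uniformly in $\nu$, and they tend to $0$ pointwise.

## 2. Dirichlet's principle

We now assume (1) and put $\theta=\Theta-i\partial\bar\partial\phi$. For a local holomorphic frame $\xi$ of $L$, let $\psi=-\phi-\log h(\xi,\xi)$, so that $i\partial\bar\partial\psi=\theta$. Using the dual frame, write $L^\vee$-valued forms as scalar forms, and set
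$$[a,b]=e^{\psi}\,\bar a\wedge b,\qquad Da=da+\partial\psi\wedge a .$$
These are the pairing and the canonical connection of the metric $e^{-\phi}h^\vee$, so they do not depend on $\xi$. For $a$ of degree $q$, the product rule gives
$$d[a,b]=[Da,b]+(-1)^q[a,Db]. \tag{2}$$
Since $D^2a=\bar\partial\partial\psi\wedge a=i\theta\wedge a$, it follows that
$$d[a,Da]=[Da,Da]+(-1)^q\,i\theta\wedge[a,a]. \tag{3}$$

The $(1,1)$-form $i[a,a]$ is nonnegative if $a$ has type $(0,1)$ and nonpositive if $a$ has type $(1,0)$. We normalize the $L^2$ norms of sections $u$ and $(0,1)$-forms $a$ by
$$\|u\|^2=\int_Y[u,u]\,\omega^n,\qquad \|a\|^2=\int_Yi[a,a]\wedge\omega^{n-1}.$$
A *test section* is a smooth section of $L^\vee$ on $Y$ with compact support. The next two lemmas are the cases $q=0$ and $q=1$ of (3).

**2.1. Lemma.** *Every test section $u$ satisfies $\varepsilon\|u\|^2\leq\|\bar\partial u\|^2$.*

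*Proof.* Write $Du=D'u+\bar\partial u$, with $D'u$ of type $(1,0)$. Take $a=u$ in (3), multiply by $i\omega^{n-1}$, and integrate. As $\omega$ is closed, Stokes' theorem gives
$$\int_Y[u,u]\,\theta\wedge\omega^{n-1}=\int_Yi[Du,Du]\wedge\omega^{n-1}=\|\bar\partial u\|^2+\int_Yi[D'u,D'u]\wedge\omega^{n-1}.$$
The left side is at least $\varepsilon\|u\|^2$, and the last integral is nonpositive. ∎

**2.2. Lemma.** *Let $n\geq2$, and let $\beta$ be a smooth square-integrable $L^\vee$-valued $(0,1)$-form on $Y$. If $\bar\partial\beta=0$ and $D\beta\wedge\omega^{n-1}=0$, then $\beta=0$.*

*Proof.* Put $\sigma=i[\beta,\beta]\geq0$. Since $\bar\partial\beta=0$, the form $D\beta$ has type $(1,1)$. Taking $a=b=\beta$ in (2) and comparing terms of type $(2,1)$, we get $[\beta,D\beta]=i\partial\sigma$. So (3) with $a=\beta$ reads
$$i\partial\bar\partial\sigma=\theta\wedge\sigma-[D\beta,D\beta]. \tag{4}$$

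At a given point, choose coordinates with $\omega=i\sum dz_j\wedge d\bar z_j$, and write $D\beta=i\sum c_{jk}\,dz_j\wedge d\bar z_k$. Multiplying out gives the Hodge–Riemann relation
$$n(n-1)\,[D\beta,D\beta]\wedge\omega^{n-2}=e^\psi\Big(\Big|\sum_j c_{jj}\Big|^2-\sum_{j,k}|c_{jk}|^2\Big)\omega^n .$$
The hypothesis $D\beta\wedge\omega^{n-1}=0$ says that $\sum c_{jj}=0$, so the right side is nonpositive. By (4) and (1),
$$i\partial\bar\partial\sigma\wedge\omega^{n-2}\geq\theta\wedge\sigma\wedge\omega^{n-2}\geq\varepsilon\,\sigma\wedge\omega^{n-1}.$$
Multiply by $\chi_\nu$ and integrate by parts twice to obtain
$$\varepsilon\int_Y\chi_\nu\,\sigma\wedge\omega^{n-1}\leq\int_Y i\partial\bar\partial\chi_\nu\wedge\sigma\wedge\omega^{n-2}.$$
Both integrands are dominated by a fixed multiple of the integrable form $\sigma\wedge\omega^{n-1}$. As $\nu\to\infty$, the left side tends to $\varepsilon\|\beta\|^2$ and the right side tends to $0$. ∎

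We will use Weyl's lemma in the following form [Hör, Cor. 8.3.2]. If $P$ is a scalar linear elliptic differential operator with smooth coefficients, and $u$ is a distribution such that $Pu$ is smooth, then $u$ is smooth.

*Proof of Theorem 1.1.* We have seen that $\rho$ is bounded. If $F\in\ker\rho$, then $u=F/s$ is holomorphic and square-integrable. By Lemma 2.1 and dominated convergence,
$$\varepsilon\|\chi_\nu u\|^2\leq\|u\,\bar\partial\chi_\nu\|^2\to0 .$$
Hence $F=0$, and $\rho$ is injective.

Now let $n\geq2$ and $f\in\mathcal O_\phi(X)$, and take $G$ and $\eta$ from Lemma 1.3. For each test section $v$, the function $G-sv$ extends $f$. Its weighted Dirichlet integral is
$$\|\bar\partial(G-sv)/s\|^2=\|\eta-\bar\partial v\|^2 .$$
To minimize it, project $\eta$ orthogonally onto the closure in $L^2$ of the space of forms $\bar\partial v$. The projection is the limit of a sequence $\bar\partial v_\nu$, and by Lemma 2.1 the $v_\nu$ converge in $L^2$ to a section $u$. In the sense of distributions, the projection is then $\bar\partial u$. So
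$$\beta=\eta-\bar\partial u$$
is square-integrable, $\bar\partial$-closed, and orthogonal to $\bar\partial v$ for every test section $v$.

The form $[D'v,\beta]$ has type $(0,2)$, so its product with $\omega^{n-1}$ vanishes. By (2), with $D\beta$ taken as a distribution,
$$0=\int_Y[\bar\partial v,\beta]\wedge\omega^{n-1}=\int_Y[Dv,\beta]\wedge\omega^{n-1}=-\int_Y[v,D\beta]\wedge\omega^{n-1}.$$
Thus $D\beta\wedge\omega^{n-1}=0$. In a local frame, this is the equation
$$(\partial\bar\partial u+\partial\psi\wedge\bar\partial u)\wedge\omega^{n-1}=D\eta\wedge\omega^{n-1}.$$
It is a scalar equation for $u$, with smooth coefficients and a smooth right side, and its principal part is a nonzero multiple of the Laplacian. By Weyl's lemma, $u$ is smooth. Then so is $\beta$, and Lemma 2.2 gives $\beta=0$.

The function $F=G-su$ therefore satisfies $\bar\partial F=s\beta=0$ and $F|X=f$. It is square-integrable because $G$ and $u$ are and $|s|$ is bounded. Hence $\rho$ is bijective, and its inverse is bounded by the open mapping theorem. ∎

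No bound on the second derivatives of $\phi$ was used beyond (1). In particular, $\theta$ may be unbounded.

## 3. The case of higher codimension

We keep $Y$, $M$, $\phi$ and $L$ as in Section 1, and replace $s$ by several sections. This gives the general form of the theorem stated in [Lár2, Sec. 1].

**3.1. Theorem.** *Let $s_1,\dots,s_k$, $1\leq k\leq n$, be holomorphic sections of $L$ over $M$. Suppose that their differentials, taken in a local frame, are linearly independent at each point of their common zero set $C$. Put $X=\pi^{-1}(C)$. If (1) holds, then the restriction map $\mathcal O_\phi(Y)\to\mathcal O_\phi(X)$ is bounded and injective, and it is an isomorphism when $k<n$.*

*Proof.* We use induction on $k$, the case $k=1$ being Theorem 1.1. The zero set of $s_1$ could be singular away from $C$, so we first make the usual Bertini argument. For $c\in\mathbb C^k$, put $s_c=\sum c_js_j$. The pairs $(x,c)\in(M\setminus C)\times\mathbb C^k$ with $s_c(x)=0$ form a manifold. By Sard's theorem, its projection to $\mathbb C^k$ has a regular value $c\neq0$. Then $s_c$ vanishes transversely off $C$, and it does so along $C$ by hypothesis. After a linear change of the sections, we may assume that $s_1=s_c$.

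Let $M'=\{s_1=0\}$ and $Y'=\pi^{-1}(M')$. The restrictions of $\omega$, $\phi$, $L$ and $s_2,\dots,s_k$ satisfy all the hypotheses on $Y'\to M'$, with $n$ and $k$ both lowered by one. The restriction map factors as
$$\mathcal O_\phi(Y)\to\mathcal O_\phi(Y')\to\mathcal O_\phi(X).$$
Theorem 1.1 applies to the first arrow and the induction hypothesis to the second. ∎

The main example of a weight is Napier's smoothing of the distance from a base point in a connected covering space [Nap]. It has the same growth as the distance, and its differential and Levi form are bounded.

**3.2. Corollary.** *Let $Y$ be a covering space of a projective manifold $M\subset\mathbb P^N$ of dimension $n\geq2$. Let $\phi$ be a smooth real function on $Y$ with $d\phi$ and $i\partial\bar\partial\phi$ bounded, such as the smoothed distance. For every sufficiently large $m$, the following holds. If $X$ is the preimage of the intersection of $M$ with at most $n-1$ generic hypersurfaces of degree $m$, then restriction is an isomorphism $\mathcal O_\phi(Y)\to\mathcal O_\phi(X)$.*

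*Proof.* The spaces do not depend on the choice of Kähler form on $M$, so let $\omega$ be the curvature of the Fubini–Study metric on $\mathcal O(1)|M$. Then $L=\mathcal O(m)|M$ has curvature $m\omega$, and (1) holds for large $m$. Generic hypersurfaces meet $M$ and each other transversely by Bertini's theorem, so Theorem 3.1 applies. ∎
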